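\documentclass[12pt,oneside]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dt}{\mathrm{d}}

\begin{document}
\title[Coherence and calibration]{When Can Bayesian Inference in Misspecified Models Be Both Coherent and Calibrated?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
General methods that give credible sets correct frequentist coverage in misspecified models either abandon the multiplicative Bayesian update or use an infinite-dimensional prior. We determine when this choice can be avoided. For a parameter defined by an estimating equation, we allow any regular likelihood or loss, with any finite number of auxiliary parameters, and ask only that the marginal posterior be calibrated on some open set of data distributions. Under an irreducibility condition, which is vacuous for a scalar parameter, such a posterior exists if and only if the parameter is locally either a function of finitely many moments or the weight vector of the best-fitting mixture of fixed distributions. In particular, none exists for quantile or robust regression. We also show that none exists for a single slope in logistic or Poisson regression, and that for a quantile none is even conservative. Least squares with $d$ coefficients can be calibrated, but the smallest model that does so has of order $d^4$ parameters.
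\end{abstract}

\maketitle

\section{Introduction}

A Bayesian analysis processes data by multiplication: each observation contributes one factor, and the posterior after one batch is the prior for the next. \citet{bissiri2016} call this property coherence, and show that it survives when the likelihood is replaced by an exponentiated loss. Correct frequentist coverage does not survive. In a misspecified model the posterior covariance is an inverse Hessian, while the sampling covariance is a sandwich matrix \citep{white1982,kleijn2012,miller2021}.

Many repairs are available; see \citet{jewson2026} for a review. One can adjust the posterior draws \citep{muller2013}, average over bootstrap samples \citep{huggins2019}, or choose a learning rate from the data \citep{syring2019,tanaka2026}. \citet{frazier2023a} ask for an intrinsically Bayesian solution, and propose the Q-posterior, which replaces the log-likelihood by a self-normalized quadratic form in the score. Their posterior is calibrated, but it is not a product over observations. \citet{frazier2023b} acknowledge this, and observe that the other existing corrections are not coherent either. Nonparametric priors give coherence and calibration together \citep{chamberlain2003,szpiro2010}, at the price of modelling the whole data distribution.

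The usual Bayesian response to a poor model is different from all of these: add parameters. It sometimes works perfectly. A Gaussian model with known variance gives incorrect intervals for a mean, but once the variance is a parameter the intervals are asymptotically correct for essentially every distribution. Since the sandwich matrix has finitely many entries, it is natural to expect that finitely many well-chosen parameters would repair any model. \citet{mullernorets} show that a finite augmentation does protect against \emph{local} misspecification. For fixed misspecification we know of no general construction and no impossibility result.

We answer this question for regular models. Our main result, Theorem \ref{thm:main}, says that a finite-dimensional coherent posterior can be calibrated on an open set of distributions in exactly two situations. Either the target is a function of finitely many moments, or it is the weight vector of the closest finite mixture. The result holds for every scalar target, and for vector targets under a mild irreducibility condition. In both situations an ordinary likelihood suffices, so general losses do not enlarge the class. For every other such target one must give up coherence, finite dimension or calibration. The theorem resembles the Pitman--Koopman--Darmois theorem, with calibration in place of sufficiency, except that mixture families appear alongside exponential families.

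The second class and the impossibility result both have practical content. Binary regression with the identity link is calibrated under arbitrary misspecification, with no correction at all. With the logit link, no finite enlargement of the model calibrates even one slope.

The paper is organized as follows. Section \ref{sec:setup} defines the class of posteriors and describes the two calibrated constructions. Section \ref{sec:main} states that there are no others. Section \ref{sec:reg} treats regression and quantiles, where stronger conclusions hold. Section \ref{sec:discuss} relates the results to earlier work and concludes. All proofs are in the appendices.

\section{Bayesian Inference in Misspecified Models}\label{sec:setup}

The observations $y_1,\dots,y_n$ are iid from an unknown distribution $P$, and we write $Pf=\int f\,\dt P$. To describe the possible values of $P$, fix a reference distribution $P_0$ and a linear space $\cB$ of bounded measurable functions. We require that $\cB$ contains the constants and separates $L^1(P_0)$: if $P_0[hf]=0$ for all $h\in\cB$, then $f=0$ almost everywhere. One choice is all bounded measurable functions. Another, on a Euclidean space, is the span of the constants and the smooth compactly supported functions. Let
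\[
\cM=\{h\,\dt P_0:h\in\cB\},\qquad \cP=\{h\,\dt P_0:h\in\cB,\ P_0h=1,\ \inf h>0\}.
\]
A \emph{perturbation} is a signed measure $Q\in\cM$ with $Q1=0$. A set $\cU\subseteq\cP$ is \emph{open} if, for each $P\in\cU$ and perturbations $Q_1,\dots,Q_k$, it contains $P+\sum_it_iQ_i$ for all small $t$. A map on $\cU$ is \emph{continuous} if it is continuous in $t$ along every such family. The intersection of $\cP$ with an open total variation ball is open, so requiring a property on some open set is a weak demand. Throughout, smooth means $C^\infty$.

The target $\theta(P)\in\R^d$ solves the estimating equation $Pm(\theta)=0$, where $m(\theta)=m(\cdot,\theta)$ takes values in $\R^d$ and $\theta$ ranges over an open set. If $m$ is the score of a working model, then $\theta(P)$ is its pseudo-true value. For $Q\in\cM$ define the $d\times d$ matrices
\[
J(Q,\theta)=-\nabla_\theta\, Qm(\theta),\qquad W(Q,\theta)=Q[m(\theta)m(\theta)^\top].
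\]

\begin{assumption}\label{ass:target}
(i) The components of $m(\theta)$ are in $L^4(P_0)$, and are continuous in $\theta$ as elements of $L^2(P_0)$. (ii) For each $Q\in\cM$, the maps $\theta\mapsto Qm(\theta)$ and $\theta\mapsto W(Q,\theta)$ are smooth. (iii) On a nonempty open set $\cP_0\subseteq\cP$, the root $\theta(P)$ is continuous, and $J_P=J(P,\theta(P))$ and $W_P=W(P,\theta(P))$ are invertible.
\end{assumption}

Only expectations need be smooth, so quantiles and Huber's estimator are covered when $\cB$ consists of smooth functions and $P_0$ has a smooth density. All open sets $\cU$ below are nonempty subsets of $\cP_0$. The sandwich covariance is $V_P=J_P^{-1}W_PJ_P^{-\top}$.

\subsection{Coherent Posteriors}

Let $\Lambda\subseteq\R^p$ be open, let $\pi$ be a prior on $\Lambda$, and let $\ell(\lambda)=\ell(\cdot,\lambda)$ be a loss. None of these depends on the data or on $n$. A \emph{coherent posterior} is
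\begin{equation}\label{eq:post}
\pi(\lambda\mid y_{1:n})\propto\pi(\lambda)\exp\Big\{-\sum_{i=1}^n\ell(y_i,\lambda)\Big\}.
\end{equation}
Inference on the target uses the posterior of $g(\lambda)$, for a smooth map $g$. The loss need have no relation to $m$, and $p$ may be arbitrarily large. Thus \eqref{eq:post} includes every parametric likelihood with its latent variables integrated out. It also includes losses in which a scale, a learning rate or a covariance matrix is one of the parameters.

\begin{definition}\label{def:regular}
The posterior \eqref{eq:post} is \emph{regular} on an open set $\cU$ if the following hold.
\begin{enumerate}
\item Each $\ell(\lambda)$ is in $L^1(P_0)$. For each $Q\in\cM$, the map $\lambda\mapsto Q\ell(\lambda)$ is smooth with gradient $-Qs(\lambda)$, where $s(\lambda)\in L^2(P_0)^p$.
\item There is a continuous map $P\mapsto\lambda(P)$ on $\cU$ such that $Ps(\lambda(P))=0$ and $H_P=\nabla^2_\lambda P\ell(\lambda)|_{\lambda=\lambda(P)}$ is positive definite.
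\item Under each $P\in\cU$ there are statistics $\hat\lambda_n$ with $\sqrt n\{\hat\lambda_n-\lambda(P)\}\Rightarrow N(0,H_P^{-1}P[ss^\top]H_P^{-1})$, where $s=s(\lambda(P))$. The posterior law of $\sqrt n(\lambda-\hat\lambda_n)$ converges weakly, in probability, to $N(0,H_P^{-1})$.
\end{enumerate}
\end{definition}

Condition (3) is the usual Bernstein--von Mises conclusion; sufficient conditions are in \citet{chernozhukov2003}, \citet{kleijn2012} and \citet{miller2021}. We allow $P[ss^\top]$ to be singular. Some regularity is unavoidable, since a Borel isomorphism can disguise a nonparametric model as a model with one real parameter.

Let $\Xi$ be a $q\times d$ matrix of rank $q$, let $g$ take values in $\R^q$, and fix $\alpha\in(0,1)$. The posterior is \emph{calibrated for $\Xi\theta$ on $\cU$} if, for every $P\in\cU$ and nonzero $a\in\R^q$, the equal-tailed $1-\alpha$ credible interval for $a^\top g(\lambda)$ contains $a^\top\Xi\theta(P)$ with probability tending to $1-\alpha$. Write $G_P=\nabla g(\lambda(P))$, let $\Phi$ be the standard normal distribution function, and put $z_\alpha=\Phi^{-1}(1-\alpha/2)$.

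\begin{lemma}\label{lem:cal}
Let Assumption \ref{ass:target} hold and let the posterior be regular on $\cU$. If $a^\top g(\lambda(P))\neq a^\top\Xi\theta(P)$, the coverage under $P$ tends to zero. If $g(\lambda(P))=\Xi\theta(P)$ on $\cU$, then
\begin{equation}\label{eq:if}
G_PH_P^{-1}s(\lambda(P))=\Xi J_P^{-1}m(\theta(P)),
\end{equation}
and the limiting coverage is
\begin{equation}\label{eq:cover}
2\Phi\left(z_\alpha\sqrt{\frac{a^\top G_PH_P^{-1}G_P^\top a}{a^\top\Xi V_P\Xi^\top a}}\right)-1.
\end{equation}
Hence the posterior is calibrated for $\Xi\theta$ on $\cU$ if and only if, for all $P\in\cU$,
\begin{equation}\label{eq:cal}
g(\lambda(P))=\Xi\theta(P)\quad\text{and}\quad G_PH_P^{-1}G_P^\top=\Xi V_P\Xi^\top.
\end{equation}
\end{lemma}

\subsection{Two Calibrated Constructions}

\begin{definition}\label{def:types}
The function $m$ is of \emph{moment type} at $\theta_0$ if the components of $m(\theta)$, for all $\theta$ near $\theta_0$, span a finite-dimensional subspace of $L^2(P_0)$. It is of \emph{mixture type} at $\theta_0$ if $f=m(\theta_0)$ is essentially bounded and, for $\theta$ near $\theta_0$,
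\begin{equation}\label{eq:mix}
m(y,\theta)=\frac{A(\theta)f(y)}{1+w(\theta)^\top f(y)}.
\end{equation}
Here $A$ is a smooth invertible matrix with $A(\theta_0)=I$, and $w$ is a local diffeomorphism with $w(\theta_0)=0$.
\end{definition}

\begin{example}[Moments]\label{ex:moment}
For moment type, $m(y,\theta)=c(\theta)+B(\theta)T(y)$ for a fixed finite vector $T$, and $\theta(P)$ is locally a smooth function of $PT$. If $m$ is a likelihood score, this says that the working model is locally a curved exponential family. The calibrated construction treats the $T(y_i)$ as $N(\mu,\Sigma)$ with both parameters unknown. It is the multivariate version of the familiar robustness of the normal model for a mean; see, e.g., \citet{royall2003}.
\end{example}

\begin{example}[Mixtures]\label{ex:mixture}
For mixture type, take any $P_*$ with $\theta(P_*)=\theta_0$. For small $w$, the measures $(1+w^\top f)\,\dt P_*$ are probability distributions, and are mixtures of $d+1$ fixed ones. The point $w(\theta(P))$ indexes the member closest to $P$ in Kullback--Leibler divergence. These densities have zero second derivative in $w$, so the information equality holds under every $P$; this flatness is classical \citep{amari2000}. The ordinary posterior is therefore calibrated. One instance is the binary regression model $\Pr(y=1\mid x)=x^\top\theta$, with bounded $x$ and $x^\top\theta$ bounded away from $0$ and $1$.
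\end{example}

\section{Existence of Coherent Calibrated Posteriors}\label{sec:main}

When $d>1$, the two constructions can be applied side by side to unrelated parts of the data. The next assumption excludes such splittings.

\begin{assumption}[Irreducibility]\label{ass:irr}
For each $P\in\cP_0$, with $\theta=\theta(P)$, and each nonzero $x\in\R^d$, there is a $Q\in\cM$ with $Qm(\theta)=0$ such that $x,Rx,\dots,R^{d-1}x$ span $\R^d$, where $R=W_P^{-1}W(Q,\theta)$.
\end{assumption}

\begin{remark}\label{rem:irr}
Assumption \ref{ass:irr} always holds when $d=1$. For general $d$, it holds if the functions $m_i(\theta)$ and $m_i(\theta)m_j(\theta)$, $i\le j$, are linearly independent, that is, if the score does not lie on a quadric through the origin. Indeed, $W(Q,\theta)$ can then be any symmetric matrix subject to $Qm(\theta)=0$. We may therefore take $R$ self-adjoint for the inner product $W_P$, with simple eigenvalues and no eigenvector orthogonal to $x$.
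\end{remark}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:target} hold.
\begin{enumerate}
\item[(a)] Let Assumption \ref{ass:irr} also hold. If some regular coherent posterior, of any finite dimension, is calibrated for $\theta$ on an open set $\cU$, then there is a $P_*\in\cU$ such that $m$ is of moment type or of mixture type at $\theta(P_*)$.
\item[(b)] If $m$ is of moment type or of mixture type at $\theta(P_*)$, for some $P_*\in\cP_0$, then the likelihood in Example \ref{ex:moment} or \ref{ex:mixture}, respectively, gives a regular coherent posterior that is calibrated for $\theta$ on an open set containing $P_*$.
\end{enumerate}
\end{theorem}

Suppose that an irreducible $m$ is of neither type at any point. Then, for each regular coherent posterior, every neighbourhood of every distribution contains one under which some interval has the wrong limiting coverage. This remains so however many parameters are added, and even if the model is designed with knowledge of the neighbourhood.

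The proof turns on the matrix
\[
C_P=J_P^{-1}W_P.
\]
When $d=1$, $1/C_P$ is the learning rate that would calibrate a loss with derivative $-m$. A convexity argument first shows that a calibrated posterior must learn this matrix: $C_P$ is locally constant on the level sets of $\lambda(P)$. There are then two possibilities. If $C_P$ is determined by $\theta(P)$, then $m$ satisfies a Riccati equation in $\theta$, whose solutions have the form \eqref{eq:mix}. If it is not, we compare the scores of the enlarged model at several values of $\lambda$ that share the same $\theta$. Together with $m$, these satisfy a closed \emph{linear} system of differential equations, which confines $m(\theta)$ to a fixed finite-dimensional space.

\begin{remark}
Part (a) is false without some form of Assumption \ref{ass:irr}. Split the population into two groups, and let $\theta$ consist of a mean in the first and a mixture weight in the second. Adding the two log-likelihoods gives a calibrated posterior, although $m$ is in general of neither type.
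\end{remark}

Theorem \ref{thm:main} asks nothing of the auxiliary parameters. If they too must be calibrated, only mixtures remain, and irreducibility is not needed.

\begin{proposition}\label{prop:full}
Take $\theta=\lambda$, let $g$ be the identity, and let $m=s$ satisfy Assumption \ref{ass:target}. If the posterior is regular and calibrated for $\lambda$ on an open set $\cU$, then for some $\lambda_0\in\lambda(\cU)$ and all $\lambda$ near $\lambda_0$,
\[
\exp\{-\ell(y,\lambda)\}=\exp\{-\ell(y,\lambda_0)\}\,\{1+w(\lambda)^\top s(y,\lambda_0)\},
\]
where $w$ is a local diffeomorphism.
\end{proposition}

\section{Regression and Quantiles}\label{sec:reg}

In this section $x=(1,z^\top)^\top\in\R^d$. Under $P_0$, the vector $z$ is bounded and has a Lebesgue density; it is absent if $d=1$.

\subsection{Linear Regression}

The least squares coefficient is a function of moments, so it can be calibrated. However, the $O(d^2)$ entries of the sandwich matrix greatly understate the size of the model that is needed.

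\begin{theorem}\label{thm:ols}
Let $m=(y-x^\top\theta)x$, where $P_0y^4<\infty$ and $y$ has a density given $x$. Every regular coherent posterior that is calibrated for $\theta$ on an open set has
\[
p\ \ge\ \frac12\binom{d+3}{4}.
\]
There is one that is calibrated on all of $\cP$ with $p=k(k+3)/2$, where $k=d(d+3)/2-1$.
\end{theorem}

The two bounds are asymptotic to $d^4/48$ and $d^4/8$. With ten coefficients, at least $358$ parameters are required.

\subsection{Robust and Quantile Regression}

\begin{corollary}\label{cor:robust}
Let $m=\psi(y-x^\top\theta)x$ satisfy Assumption \ref{ass:target}, where $\psi$ is bounded and has limits at $\pm\infty$. Suppose that $y$ has a positive density on $\R$ given $x$. Then no regular coherent posterior is calibrated for $\theta$ on any open set.
\end{corollary}

This covers quantile regression, the Huber and Tukey losses, and Student-$t$ regression with fixed scale, including their location versions. The asymmetric Laplace posterior for quantile regression is known to need an adjustment \citep{yang2016}. Corollary \ref{cor:robust} shows that no richer regular working likelihood removes that need.

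One might settle for intervals that over-cover. For quantiles this is also impossible.

\begin{theorem}\label{thm:quantile}
Let $P_0$ have a smooth positive density on $\R$, and let $\cB$ be spanned by the constants and the smooth compactly supported functions. Let $\theta(P)$ be the $\tau$-quantile, $0<\tau<1$. For every coherent posterior that is regular on $\cP$, the infimum over $P\in\cP$ of the limiting coverage of its credible interval is zero.
\end{theorem}

\subsection{Logistic and Poisson Regression}

Often only one coefficient is of interest. In the next result the model need not contain the other coefficients, or estimate them consistently.

\begin{theorem}\label{thm:glm}
Let $d\ge2$, let $\cB$ contain all bounded measurable functions, and let $m=\{y-\mu(x^\top\theta)\}x$ satisfy Assumption \ref{ass:target}. Suppose that either $\mu(t)=e^t/(1+e^t)$ and $y$ is binary, or $\mu(t)=e^t$ and $y$ is a count. Suppose also that $P_0(y=0\mid x)$ and $P_0(y=1\mid x)$ are positive. Let $\xi=(0,\xi_z^\top)^\top$ with $\xi_z\ne0$. Then no regular coherent posterior is calibrated for $\xi^\top\theta$ on any open set.
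\end{theorem}

\section{Discussion and Conclusions}\label{sec:discuss}

\subsection{Alternative Approaches}

The known general solutions each give up one of the three properties in Theorem \ref{thm:main}. Dirichlet process priors \citep{chamberlain2003} give up finite dimension. The Q-posterior and the sandwich adjustment give up coherence, because their weighting matrices are computed from the whole sample. Theorem \ref{thm:main} shows that this is not a defect of those particular constructions. Outside the two classes, their limiting behaviour cannot be reproduced on an open set by the marginal of any regular posterior of the form \eqref{eq:post}. For a mean, by contrast, the Q-posterior agrees asymptotically with the coherent posterior of Example \ref{ex:moment}.

The closest positive result is that of \citet{mullernorets}, who augment a baseline likelihood with an auxiliary parameter of the same dimension as the target. Their guarantee concerns local misspecification. Our results show that, for most targets, no regular finite augmentation gives exact coverage over a fixed neighbourhood. \citet{miller2021} gives the covariance-matching condition for a generalized posterior to be calibrated at a given distribution. Lemma \ref{lem:cal} is a marginal version of that standard calculation, and Theorem \ref{thm:main} determines when the condition can be solved on an open set.

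The proof is related to the theory of elicitation, which asks which functionals can be recovered by minimizing an expected loss \citep{frongillo2021}. Equation \eqref{eq:osband} below, which expresses the gradient of a loss through estimating functions, is a form of Osband's principle \citep{osband1985,fissler2016}. The matrix convexity in Lemma \ref{lem:convex} and the linearization of a Riccati equation in Lemma \ref{lem:riccati} are also classical. To our knowledge, the classification and its consequences in Section \ref{sec:reg} are new.

\subsection{Conclusion}

For irreducible estimating equations, a regular parametric Bayesian update can quantify uncertainty correctly under unknown misspecification only for functions of moments and for mixture weights. The results are local, first-order and for iid data. We have not classified reducible systems, or the individual contrasts of a general system, and we do not treat singular models. It would also be useful to know how quickly the best achievable coverage error decreases with $p$ when exact calibration is impossible.

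\appendix

\section{Main Lemmas}

Assumption \ref{ass:target} is in force throughout, and the posterior is regular on $\cU$. We identify $f\in L^1(P_0)$ with the linear functional $Q\mapsto Qf$ on $\cM$, which is legitimate because $\cB$ separates $L^1(P_0)$. Derivatives in a parameter are taken after applying $Q$. The entries of $J(\cdot,\theta)$ are thus functionals even if $m(y,\theta)$ is not differentiable.

We use two facts from linear algebra. First, a functional that vanishes on the common kernel of finitely many others lies in their span. Second, if a basis and an element of its span both depend smoothly on a parameter, then so do the coefficients. To see the latter, apply fixed measures $Q_i$ that turn the basis into an invertible matrix.

By the implicit function theorem, $\theta(\cdot)$ and $\lambda(\cdot)$ are smooth along finite-dimensional families. For a perturbation $Q$,
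\begin{equation}\label{eq:deriv}
\frac{\dt}{\dt t}\theta(P+tQ)\Big|_{t=0}=J_P^{-1}Qm(\theta(P)),\qquad
\frac{\dt}{\dt t}\lambda(P+tQ)\Big|_{t=0}=H_P^{-1}Qs(\lambda(P)).
\end{equation}
By local uniqueness of the root, $Qm(\theta(P))=0$ implies $\theta(P+tQ)=\theta(P)$ for small $t$, and likewise for $\lambda$. Every element of $\cM$ is a perturbation plus a multiple of $P$.

Let $S_P$ be the span of the components of $s(\lambda(P))$. Put $k=\max_{P\in\cU}\dim S_P\le p$, and let $\cU_*$ be the set on which this maximum is attained. It is open, since rank is lower semicontinuous.

\begin{lemma}\label{lem:convex}
Let the matrices $H_t$ and $Y_t$ be affine in $t$ on an interval, with $H_t$ positive definite. If $Y_t^\top H_t^{-1}Y_t$ is affine in $t$, then $H_t^{-1}Y_t$ is constant.
\end{lemma}
\begin{proof}
Put $B_t=H_t^{-1}Y_t$, so that $H_t\dot B_t=\dot Y-\dot HB_t$. The first derivative of $Y_t^\top H_t^{-1}Y_t$ is $\dot Y^\top B_t+B_t^\top\dot Y-B_t^\top\dot HB_t$, and the second is $2\dot B_t^\top H_t\dot B_t$. Hence $\dot B_t=0$.
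\end{proof}

The next lemma says that a calibrated posterior determines $C_P$.

\begin{lemma}\label{lem:learn}
Let the posterior be calibrated for $\theta$ on $\cU$. For $P\in\cU$ and $\theta=\theta(P)$, the components of $m(\theta)$ and the entries of $W(\cdot,\theta)-J(\cdot,\theta)C_P$ belong to $S_P$.
\end{lemma}
\begin{proof}
The claim for $m$ is \eqref{eq:if}. For the other, we must show that $Qs(\lambda(P))=0$ implies $W(Q,\theta)=J(Q,\theta)C_P$. This holds for $Q=P$, so we may assume that $Q$ is a perturbation. Along $P+tQ$, the values of $\lambda$, $\theta$ and $G$ are constant for small $t$, and $H_t$, $J_t$ and $W_t$ are affine. By \eqref{eq:cal},
\[
W_t=(G^\top J_t^\top)^\top H_t^{-1}(G^\top J_t^\top).
\]
Lemma \ref{lem:convex} shows that $H_t^{-1}G^\top J_t^\top$ is constant. Multiplying on the left by $G$, so is $J_t^{-1}W_t$. Thus $W_t=J_tC_P$, and we compare the coefficients of $t$.
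\end{proof}

\begin{lemma}\label{lem:chart}
Let $P\in\cU_*$. There are perturbations $Q_1,\dots,Q_k$ such that, with $P_t=P+\sum_it_iQ_i$ and $L(t)=-\ell(\lambda(P_t))$, the following hold for small $t$.
\begin{enumerate}
\item[(a)] The matrix $N(t)=(Q_i\,\partial_jL(t))_{i,j}$ is positive definite, and $\partial_1L,\dots,\partial_kL$ is a basis of $S_{P_t}$.
\item[(b)] If the posterior is calibrated for $\theta$ on $\cU$, then $t$ can be replaced by smooth coordinates $(\theta,\eta)\in\R^d\times\R^{k-d}$, with $\theta=\theta(P_t)$. In these coordinates, the components of $m(\theta)$ and $\partial_\eta L$ together form a basis of $S_{P_t}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The range of $Q\mapsto Qs(\lambda(P))$ has dimension $k$. Since $Ps(\lambda(P))=0$, we can choose perturbations $Q_i$ for which the $Q_is$ are a basis of this range. For small $t$ we have $P_t\in\cU_*$, and the vectors $Q_is(\lambda(P_t))$ remain independent. By \eqref{eq:deriv}, $\partial_jL=(Q_js)^\top H^{-1}s\in S_{P_t}$. Therefore $N_{ij}=(Q_js)^\top H^{-1}Q_is$ is a positive definite Gram matrix. The $\partial_jL$ are thus $k$ independent elements of a $k$-dimensional space, which proves (a).

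For (b), $m$ is a linear function of $s$ by \eqref{eq:if}, and its components are independent because $W_P$ is invertible. Hence the $Q_im$ span $\R^d$. By \eqref{eq:deriv}, $t\mapsto\theta(P_t)$ is a submersion, and we complete it to coordinates $(\theta,\eta)$. The perturbations $Q^a=\partial_{\eta_a}P_t$ do not move $\theta$, so $Q^am(\theta)=0$. The matrix $(Q^a\partial_{\eta_b}L)$ represents a restriction of the quadratic form $N$, so it is positive definite. Applying the $Q^a$ to a relation $c^\top m+c'^\top\partial_\eta L=0$ gives $c'=0$, and then $c=0$.
\end{proof}

The following lemma is the main step. It does not use Assumption \ref{ass:irr}.

\begin{lemma}\label{lem:span}
Let the posterior be calibrated for $\theta$ on $\cU$. Suppose that $P_1,\dots,P_K\in\cU_*$ all have $\theta(P_r)=\theta_0$, and that the columns of the matrices $C_{P_r}-C_{P_1}$, $r=2,\dots,K$, together span $\R^d$. Then the functions $m_i(\theta)$ and $m_i(\theta)m_j(\theta)$, for all $\theta$ near $\theta_0$, lie in one linear space of dimension at most $Kp$.
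\end{lemma}
\begin{proof}
Take coordinates $(\theta,\eta)$ as in Lemma \ref{lem:chart}(b) around one of the $P_r$. Expanding $\partial_\theta L$ in the basis found there gives smooth matrices $\Gamma$ and $\gamma$ such that
\begin{equation}\label{eq:osband}
\partial_\theta L=\Gamma(\theta,\eta)\,m(\theta)+\gamma(\theta,\eta)\,\partial_\eta L .
\end{equation}
Fix a small $v\in\R^d$ and put $\theta(t)=\theta_0+tv$ for $0\le t\le1$. Let $\eta(t)$ solve $\dot\eta=-\gamma^\top v$, starting from the coordinates of $P_r$. For small $v$ this curve stays in the coordinate neighbourhood. Differentiate \eqref{eq:osband} with respect to $\eta_b$, noting that $m(\theta)$ does not depend on $\eta$. Along the curve,
\begin{align*}
\frac{\dt}{\dt t}\partial_{\eta_b}L
&=v^\top(\partial_{\eta_b}\Gamma)m+v^\top(\partial_{\eta_b}\gamma)\partial_\eta L+(\gamma^\top v+\dot\eta)^\top\partial_\eta\partial_{\eta_b}L\\
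&=v^\top(\partial_{\eta_b}\Gamma)m+v^\top(\partial_{\eta_b}\gamma)\partial_\eta L .
\end{align*}
Do this for each $r$, with the same $v$. Let $n_r(t)$ and $C_r(t)$ be the values of $\partial_\eta L$ and $C$ along the $r$th curve, and set
\[
Z(t)=\big(m(\theta(t)),\,n_1(t),\dots,n_K(t)\big).
\]
Call a functional \emph{admissible} if it is a linear combination of the components of $Z(t)$ with coefficients continuous in $t$. We have just shown that the components of each $\dot n_r$ are admissible.

By Lemmas \ref{lem:learn} and \ref{lem:chart}(b), the entries of $W-JC_r$ are admissible for every $r$. Here $W=W(\cdot,\theta(t))$ and $J=J(\cdot,\theta(t))$ are the same for all $r$. Subtracting, the entries of $JE$ are admissible, where
\[
E(t)=\big(C_2(t)-C_1(t),\ \dots,\ C_K(t)-C_1(t)\big).
\]
For small $v$, $E(t)$ has rank $d$, and so has the continuous right inverse $E^\top(EE^\top)^{-1}$. Hence the entries of $J$ are admissible. So are those of $W=(W-JC_1)+JC_1$, and those of $\frac{\dt}{\dt t}m(\theta(t))=-Jv$.

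It follows that $\dot Z=M(t)Z$ for a continuous numerical matrix $M(t)$. Let $F(t)$ be the fundamental matrix of this system. Applying any $Q\in\cM$ gives $QZ(t)=F(t)\,QZ(0)$, and therefore $Z(t)=F(t)Z(0)$. Thus $m(\theta_0+v)$ and $W(\cdot,\theta_0+v)$ have entries in the span of $Z(0)$. This span does not depend on $v$, and has dimension at most $d+K(k-d)\le Kp$.
\end{proof}

Irreducibility ensures that if $C_P$ fails to vary in one direction, then it does not vary at all.

\begin{lemma}\label{lem:allornone}
Let Assumption \ref{ass:irr} hold, and let $P\in\cU_*$ and $\theta=\theta(P)$. Suppose that the columns of $C_{P'}-C_P$, over all $P'\in\cU_*$ with $\theta(P')=\theta$, do not span $\R^d$. Then $W(Q,\theta)=J(Q,\theta)C_P$ for every $Q\in\cM$ with $Qm(\theta)=0$.
\end{lemma}
\begin{proof}
Choose $\xi\neq0$ orthogonal to all these columns, and put $u=C_P^\top\xi$ and $x=W_P^{-1}u\ne0$. Let $Q$ be a perturbation with $Qm(\theta)=0$. Write $J_1=J(Q,\theta)$, $W_1=W(Q,\theta)$ and $R=W_P^{-1}W_1$. For small $t$ we have $\xi^\top C_{P+tQ}=u^\top$, which is equivalent to
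\[
\xi=(J_P+tJ_1)^\top(W_P+tW_1)^{-1}u=(J_P+tJ_1)^\top\sum_{j\ge0}(-t)^jR^jx.
\]
The coefficient of $t^{j+1}$ gives $(J_1^\top-J_P^\top R)R^jx=0$ for all $j\ge0$. If the vectors $R^jx$ span $\R^d$, then $J_1^\top=J_P^\top R$, that is, $W_1=J_1C_P$.

Adding a multiple of $P$ to $Q$ adds a multiple of $I$ to $R$, and does not change the span of the $R^jx$. Assumption \ref{ass:irr} therefore supplies a perturbation $Q_0$ for which this span is $\R^d$. The same is true of $Q_0+\epsilon Q$, for any perturbation $Q$ with $Qm(\theta)=0$ and small $\epsilon$. The desired identity is linear in $Q$ and holds for $Q=P$, so it holds in general.
\end{proof}

\begin{lemma}\label{lem:riccati}
Let $C(\theta)$ be a smooth invertible matrix defined near $\theta_0=\theta(P_*)$, where $P_*\in\cP_0$. Suppose that $W(Q,\theta)=J(Q,\theta)C(\theta)$ whenever $Qm(\theta)=0$. Then $m$ is of mixture type at $\theta_0$, and for small $v$,
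\begin{equation}\label{eq:exp}
1+w(\theta_0+v)^\top f=\exp\int_0^1m(\theta_0+tv)^\top C(\theta_0+tv)^{-1}v\,\dt t .
\end{equation}
\end{lemma}
\begin{proof}
The entries of $J(\cdot,\theta)-W(\cdot,\theta)C(\theta)^{-1}$ are combinations of the components of $m(\theta)$, with smooth coefficients. Put $m_t=m(\theta_0+tv)$ and $\kappa_t=C(\theta_0+tv)^{-1}v$. Then, as functionals,
\begin{equation}\label{eq:riccati}
\dot m_t=-(\kappa_t^\top m_t)\,m_t+\Gamma_tm_t ,
\end{equation}
where the matrix $\Gamma_t$ is smooth in $(t,v)$ and vanishes at $v=0$. By Assumption \ref{ass:target}(i), the right side is continuous in $t$ as an element of $L^1(P_0)$. The integrated equation therefore holds in $L^1(P_0)$. By Fubini's theorem, $m_t(y)$ has a version that solves \eqref{eq:riccati} on $[0,1]$ for almost every $y$.

Define $A_t$ and $w_t$ by $\dot A_t=\Gamma_tA_t$, $A_0=I$, and $\dot w_t=A_t^\top\kappa_t$, $w_0=0$. Put $f=m_0$, $\rho_t=1+w_t^\top f$ and $e_t=\rho_tm_t-A_tf$. Then $e_0=0$, and \eqref{eq:riccati} gives
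\[
\dot e_t=(\Gamma_t-m_t\kappa_t^\top)e_t .
\]
Hence $e_t=0$, and $\dot\rho_t=\kappa_t^\top A_tf=(\kappa_t^\top m_t)\rho_t$. In particular $\rho_t>0$. At $t=1$ we obtain \eqref{eq:mix} and \eqref{eq:exp}, with $A(\theta_0+v)=A_1$ and $w(\theta_0+v)=w_1$.

Both are smooth in $v$, and $w_1=C(\theta_0)^{-1}v+O(\|v\|^2)$, so $w$ is a local diffeomorphism. Finally, $1+w^\top f>0$ almost everywhere for each $w$ near zero. Taking $w$ to be small positive and negative multiples of the coordinate vectors shows that $f$ is essentially bounded.
\end{proof}

\section{Proofs of Main Results}

\begin{proof}[Proof of Lemma \ref{lem:cal}]
The posterior of $a^\top g(\lambda)$ concentrates at $a^\top g(\lambda(P))$, which gives the first claim. If $g(\lambda(P))=\Xi\theta(P)$ on $\cU$, differentiate using \eqref{eq:deriv}. The two sides of \eqref{eq:if} then have the same integral under every perturbation. Both have mean zero under $P$, so they are equal. In particular, $G_P$ has rank $q$, and $\sqrt n\{g(\hat\lambda_n)-\Xi\theta(P)\}\Rightarrow N(0,\Xi V_P\Xi^\top)$. By the delta method, the endpoints of the credible interval are
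\[
a^\top g(\hat\lambda_n)\pm z_\alpha(a^\top G_PH_P^{-1}G_P^\top a/n)^{1/2}+o_p(n^{-1/2}).
\]
This proves \eqref{eq:cover}. The limit equals $1-\alpha$ for all $a\neq0$ exactly when the two covariance matrices agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) For $P\in\cU_*$, let $D_P$ be the span of the columns of $C_{P'}-C_P$, over all $P'\in\cU_*$ with $\theta(P')=\theta(P)$. If $D_P=\R^d$ for some $P$, then at most $d$ choices of $P'$ suffice to span it. Lemma \ref{lem:span} shows that $m$ is of moment type at $\theta(P)$.

Otherwise, Lemma \ref{lem:allornone} applies at every $P\in\cU_*$. Fix $P_*\in\cU_*$ and coordinates $(\theta,\eta)$ around it, as in Lemma \ref{lem:chart}(b). Hold $\eta$ at its value for $P_*$, and let $C(\theta)$ be the matrix $C_P$ at the distribution with coordinates $(\theta,\eta)$. It is smooth and invertible, and satisfies the hypothesis of Lemma \ref{lem:riccati}. Hence $m$ is of mixture type at $\theta(P_*)$.

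(b) Put $\theta_0=\theta(P_*)$. For moment type, write $m(\theta)=c(\theta)+B(\theta)T$ near $\theta_0$. Here $T$ has components in $L^4(P_0)$, the components of $(1,T)$ are linearly independent, and $c$ and $B$ are smooth. Since $J_{P_*}$ is invertible, the equation $c(\theta)+B(\theta)\mu=0$ has a locally unique smooth solution $\theta=g(\mu)$ for $\mu$ near $P_*T$. After shrinking this neighbourhood, extend $g$ smoothly to all $\mu$. On an open set containing $P_*$ we then have $\theta(P)=g(PT)$ and $\nabla g(PT)=J_P^{-1}B$.

Use the $N(\mu,\Sigma)$ likelihood for $T$, with a normal-inverse-Wishart prior. This conjugate posterior is regular because $T$ has four moments and a nonsingular covariance matrix. We have $\lambda(P)=(PT,\mathrm{Cov}_PT)$, and $H_P$ is block diagonal with $\mu$-block $(\mathrm{Cov}_PT)^{-1}$. Therefore
\[
G_PH_P^{-1}G_P^\top=J_P^{-1}B\,(\mathrm{Cov}_PT)\,B^\top J_P^{-\top}=V_P,
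\]
and \eqref{eq:cal} holds.

For mixture type, let $\lambda$ range over a small ball about zero, with a uniform prior. Take $\ell=-\log(1+\lambda^\top f)$ and $g=w^{-1}$. This loss is convex and has bounded derivatives of each order. For $\theta(P)$ near $\theta_0$, equation \eqref{eq:mix} shows that $P\ell$ is minimized at $\lambda(P)=w(\theta(P))$, where $H_P=P[ss^\top]$ is positive definite. The posterior is thus regular by the standard Bernstein--von Mises theorem. By \eqref{eq:if},
\[
V_P=G_PH_P^{-1}P[ss^\top]H_P^{-1}G_P^\top=G_PH_P^{-1}G_P^\top ,
\]
and \eqref{eq:cal} holds again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:full}]
Here $J_P=H_P$, so \eqref{eq:cal} gives $W_P=J_P$ on $\cU$. Applying this along $P+tQ$ shows that $W(Q,\lambda)=J(Q,\lambda)$ whenever $\lambda\in\lambda(\cU)$ and $Qs(\lambda)=0$. By Lemma \ref{lem:chart}(b), $\lambda(\cU)$ contains a neighbourhood of some $\lambda_0$. Apply Lemma \ref{lem:riccati} with $C=I$. The integral in \eqref{eq:exp} is then $\ell(\lambda_0)-\ell(\lambda_0+v)$.
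\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ols}]
Assumption \ref{ass:target} holds with $\cP_0=\cP$ and $J_P=P[xx^\top]$. Take $P\in\cU_*$ and put $e=y-x^\top\theta(P)$. The functions $x_ix_j$, $ex_i$ and $e^2x_ix_j$, $i\le j$, are distinct monomials in $(e,z)$, so they are linearly independent. Hence there is a $Q\in\cM$ with
\[
Q[xx^\top]=0,\qquad Q[ex]=0,\qquad Q[e^2xx^\top]=I.
\]
It is a perturbation because $x_1=1$. For small $t\neq0$ we have $P+tQ\in\cU_*$, $\theta(P+tQ)=\theta(P)$ and $C_{P+tQ}-C_P=tJ_P^{-1}$.

Lemma \ref{lem:span} now applies with $K=2$. The functions $(y-x^\top\theta)^2x_ix_j$, for $\theta$ in an open set, therefore lie in a space of dimension at most $2p$. Taking second differences in $\theta$, this space contains every $x_ix_jx_kx_l$. These products span the polynomials in $z$ of degree at most four, a space of dimension $\binom{d+3}{4}$.

For the upper bound, use the Gaussian construction in Theorem \ref{thm:main}(b), with $T$ consisting of the $yx_i$ and the nonconstant $x_ix_j$, $i\le j$. This vector has $d(d+3)/2-1$ components. Restrict $\mu$ to the open set on which the implied matrix $P[xx^\top]$ is positive definite. There $g(\mu)$ is given by the least squares formula, so calibration holds on all of $\cP$.
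\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:robust}]
Let $P\in\cP_0$ and $e=y-x^\top\theta(P)$. Since $P\psi(e)=0$ and $P\psi(e)^2>0$, the function $\psi$ takes each sign on a set of positive Lebesgue measure. Suppose that $\psi(e)^2x^\top Bx+\psi(e)c^\top x=0$ almost surely, with $B$ symmetric. Given $x$, both signs of $\psi(e)$ occur, so $x^\top Bx=c^\top x=0$ almost surely. Hence $B=0$ and $c=0$, and Assumption \ref{ass:irr} holds by Remark \ref{rem:irr}.

By Theorem \ref{thm:main}, it remains to exclude both types at $\theta_0=\theta(P)$. The residual $e$ has a positive density on $\R$. Increasing the intercept by $r$ changes the first component of $m$ to $\psi(e-r)$.

Under moment type, the translates $\psi(\cdot-r)$, for small $r$, span a finite-dimensional space. This space is closed under distributional limits, so it contains all distributional derivatives of $\psi$. Thus $\psi$ solves a linear differential equation with constant coefficients, and is almost everywhere an exponential polynomial. A bounded exponential polynomial is a trigonometric sum, and one with a limit at infinity is constant. This contradicts the change of sign.

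Under mixture type, $\psi(e-r)$ equals $\psi(e)\{A(\theta)x\}_1$ divided by a positive function. Since $x$ is bounded and $A(\theta_0)=I$, we have $\{A(\theta)x\}_1>0$ for small $r$. The sign of $\psi$ is then invariant under all small translations, and so is constant almost everywhere. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quantile}]
Take $m=\tau-1\{y\le\theta\}$. Then $J_P$ is the density of $P$ at $\theta(P)$, and $W_P=\tau(1-\tau)$. By Lemma \ref{lem:cal}, we may assume that $g(\lambda(P))=\theta(P)$ on $\cP$. Put $\lambda_0=\lambda(P_0)$ and $\theta_0=\theta(P_0)$.

Let $e_1,\dots,e_r$ be a basis of the span of $1$ and the components of $s(\lambda_0)$. Smooth functions with compact support in $\R\setminus\{\theta_0\}$ separate $L^1(P_0)$, so there are such functions $\chi_i$ with $P_0[\chi_ie_j]=\delta_{ij}$. Let $b$ be smooth, with $0\le b\le1$, $b(\theta_0)=1$, and support in a small interval about $\theta_0$ that avoids the supports of the $\chi_i$. Set
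\[
h=1-b+\sum_{i=1}^rP_0[be_i]\,\chi_i .
\]
If the interval is small enough, then $h\ge0$. Moreover $h(\theta_0)=0$, $P_0h=1$ and $P_0[hs(\lambda_0)]=0$.

For $0<t\le1$, let $P^t\in\cP$ have density $t+(1-t)h$ with respect to $P_0$. Then $P^ts(\lambda_0)=0$. The set of $t$ for which $\lambda(P^t)=\lambda_0$ contains $1$, is closed in $(0,1]$ by continuity, and is open by local uniqueness. It is therefore all of $(0,1]$, and $\theta(P^t)=\theta_0$ throughout.

The Hessian $H_{P^t}$ is affine in $t$ and positive definite on $(0,1]$. Its limit at $t=0$ is positive semidefinite, so $H_{P^t}\succeq tH_{P_0}$. The posterior variance in \eqref{eq:cover} is thus $O(1/t)$. The sampling variance is $\tau(1-\tau)/(tJ_{P_0})^2$. Their ratio tends to zero as $t\to0$, and so does the limiting coverage.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glm}]
Suppose that the posterior is calibrated for $\xi^\top\theta$ on $\cU$. The influence function of this contrast is
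\[
\varphi_P=\xi^\top J_P^{-1}m(\theta(P))=\{y-\mu(x^\top\theta(P))\}\,\zeta_P^\top x,\qquad \zeta_P=J_P^{-\top}\xi\ne0.
\]
It belongs to $S_P$ by \eqref{eq:if}. Let $\varpi(x)=\min\{P_0(y=0\mid x),P_0(y=1\mid x)\}$. For bounded $h(x)$, define a perturbation $Q_h$ by
\[
Q_hF=P_0\big[h(x)\varpi(x)\{F(1,x)-F(0,x)\}\big].
\]
Let $\cQ$ be the space of those $Q_h$ with $P_0[h\varpi x]=0$. Each $Q\in\cQ$ satisfies $Qm(\theta)=0$ for all $\theta$. Thus $Q\varphi_P=0$ for every $P$, and $\theta$, $J$ and $\varphi$ are unchanged along $P+tQ$.

\medskip\noindent\textbf{Step 1:} \emph{If $Q\in\cQ$ annihilates $S_P$, then $Q\varphi_P^2=0$.} Along $P+tQ$, both $\lambda$ and $G$ are constant, and \eqref{eq:cal} reads $GH_t^{-1}G^\top=(P+tQ)\varphi_P^2$. The right side is affine in $t$. By Lemma \ref{lem:convex} with $Y_t=G^\top$, the left side is constant.

\medskip\noindent\textbf{Step 2:} \emph{The hypothesis of Step 1 propagates along a curve.} Take $P\in\cU_*$ and the family $P_t$ of Lemma \ref{lem:chart}(a). Write $\varphi_{P_t}=\sum_jb_j(t)\partial_jL(t)$, where the vector field $b$ is smooth and nonzero. Let $t(u)$ be its integral curve with $t(0)=0$, and put $\theta_u=\theta(P_{t(u)})$ and $\zeta_u=\zeta_{P_{t(u)}}$. By \eqref{eq:deriv},
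\[
\frac{\dt}{\dt u}\,\xi^\top\theta_u=\sum_ib_i\,Q_i\varphi_{P_{t(u)}}=b^\top Nb>0 .
\]
For $Q\in\cQ$, the derivative of the function $t\mapsto QL(t)$ along $b$ is $Q\varphi_{P_t}=0$. This function is therefore invariant under the local flow of $b$. The flow consists of diffeomorphisms, so if its gradient vanishes at $0$, it vanishes at every $t(u)$. By Lemma \ref{lem:chart}(a), the gradient vanishes at $t$ exactly when $Q$ annihilates $S_{P_t}$. Combining this with Step 1, every $Q\in\cQ$ that annihilates $S_P$ also annihilates $\varphi_{P_{t(u)}}^2$ for all small $u$.

\medskip\noindent\textbf{Step 3:} \emph{A contradiction.} We have $Q_h\varphi^2_{P_{t(u)}}=P_0[h\varpi\Delta_u]$, where
\[
\Delta_u(x)=\{1-2\mu(x^\top\theta_u)\}(\zeta_u^\top x)^2 .
\]
By Step 2, all these integrals vanish once $h$ satisfies at most $d+p$ fixed linear constraints. Since $\varpi>0$, any $d+p+1$ of the $\Delta_u$ are linearly dependent almost everywhere. They are analytic and $z$ has a density, so the dependence holds for all $z\in\R^{d-1}$.

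Choose $d+p+1$ values of $u$ at which the numbers $c_u=\xi^\top\theta_u$ are distinct, nonzero and of the same sign. This is possible because $c_u$ is strictly increasing. Restrict attention to a line $z=z_0+r\xi_z$, with $z_0$ chosen so that none of the $\zeta_u^\top x$ vanishes at $r=0$. On this line,
\[
\Delta_u=\{1-2\mu(a_u+c_ur)\}\,q_u(r)^2,
\]
where $a_u$ is real and $q_u$ is a nonzero real affine function. Among the terms with nonzero coefficient in the linear relation, consider the one with the largest $|c_u|$. In the Poisson case, it dominates all the others as $c_ur\to+\infty$. In the logistic case, $1-2\mu(t)=-\tanh(t/2)$, so this term has a pole with $|\mathrm{Im}\,r|=\pi/|c_u|$. The factor $q_u^2$ does not vanish there, and all the other terms are holomorphic there. In either case the relation is impossible.
\end{proof}

\end{document}
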